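\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\XX}{\mathsf X}
\newcommand{\dist}{\mathsf d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIPbs}{\mathrm{LIP}_{\rm bs}(\XX)}
\newcommand{\Test}{\mathrm{Test}^\infty(\XX)}
\newcommand{\TestV}{\mathrm{TestV}(\XX)}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\bA}{\mathbb A}
\newcommand{\cA}{\mathcal A}

\title{From the Rank-One Theorem to the wave cone on $\RCD$ spaces}
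\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We generalize the Rank-One Theorem on $\RCD$ spaces from the gradient to arbitrary first-order systems along Sobolev vector fields, with no bound on the dimension. The $\BV$ hypothesis is replaced by a fractional one, which is sharp for fields with bounded covariant derivative. As a consequence we obtain the De Philippis--Rindler theorem for vector fields of bounded deformation in $L^p$, $p>2$, on $\RCD(K,\infty)$ spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The wave cone in the Euclidean setting}
Consider matrices $A_1,\dots,A_n\in\RR^{\ell\times k}$, the operator $\bA=\sum_iA_i\partial_i$ on $\RR^n$, and its symbol $\bA(\xi)=\sum_i\xi_iA_i$. If $\bA u$ is a measure, its singular part can point only in certain directions. For the gradient these are the matrices of rank one. This is Alberti's theorem \cite{Alb93}, of which Massaccesi and Vittone \cite{MV} gave a short geometric proof.

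The general case is due to De Philippis and Rindler. Call \emph{annihilator} of $\bA$ any homogeneous constant-coefficient operator $\cA$, of any positive order, such that $\cA(\xi)\bA(\xi)\equiv0$. Its \emph{wave cone} is the closed cone
\[
\Lambda_\cA:=\bigcup_{|\xi|=1}\ker\cA(\xi)\subseteq\RR^\ell .
\]
By \cite[Theorem 1.1]{DPR}, every $\RR^\ell$-valued measure $\mu$ that solves $\cA\mu=0$ in an open set satisfies
\begin{equation}\label{eq:cone}
\frac{\mathrm d\mu}{\mathrm d|\mu|}\in\Lambda_\cA\qquad|\mu|^s\text{-almost everywhere}.
\end{equation}
This applies to $\mu=\bA u$. In particular, the singular part of the symmetric gradient of a function of bounded deformation has the form $\alpha\odot\beta:=\frac12(\alpha\otimes\beta+\beta\otimes\alpha)$, see \cite[Theorem 1.7]{DPR}. Such functions need not be $\BV$, so the arguments of \cite{Alb93,MV}, which rest on sets of finite perimeter, do not apply to them.

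\subsection{Main results}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,\infty)$ space. Brena and Gigli \cite[Theorem 3.13]{BG} associate with each $F\in\BV(\XX)^k$ a unit element $\nu_F$ of $L^0_{|\DD F|}(T\XX)^k$, characterized by
\begin{equation}\label{eq:GG}
\int F_j\dv b\dd\mm=-\int b\cdot(\nu_F)_j\dd|\DD F|\qquad\text{for }b\in\TestV,\ j=1,\dots,k.
\end{equation}
The notation is recalled in Section \ref{sec:prel}. Our starting point is the following theorem of Antonelli, Brena and Pasqualetto.

\begin{thm}[\cite{ABP}]\label{thm:ABP}
If $\XX$ is $\RCD(K,N)$ with $N<\infty$ and $F\in\BV(\XX)^k$, then $\nu_F$ has rank one $|\DD F|^s$-almost everywhere, that is, its components are pointwise parallel.
\end{thm}

Their proof follows \cite{MV} and uses the rectifiability of reduced boundaries, so it is specific to the gradient and to finite dimension. We prove \eqref{eq:cone} for every operator $\bA$. The role of the partial derivatives is played by \emph{admissible} vector fields: bounded fields $b\in H^{1,2}_C(T\XX)$ with $\dv b\in L^2\cap L^\infty$. All test vector fields are admissible. We write $p'$ for the exponent conjugate to $p$, and $P_t$ for the heat flow.

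\begin{thm}[Wave cone theorem on $\RCD(K,\infty)$ spaces]\label{thm:main}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,\infty)$ space, and let $p,q\in[2,\infty]$ and $a\in(0,1]$ satisfy
\begin{equation}\label{eq:range}
a\Big(2-\frac{p'}q\Big)>1 .
\end{equation}
Let $b_1,\dots,b_n$ be admissible vector fields with $|\nabla b_i|\in L^q$, and let $u\in(L^1\cap L^p)^k$ satisfy
\begin{equation}\label{eq:frac}
\sup_{0<t\le1}t^{-a/2}\|P_tu-u\|_1<\infty .
\end{equation}
Assume that $\sum_iA_ib_iu$ is a finite $\RR^\ell$-valued measure $\mu$, in the sense that
\begin{equation}\label{eq:mu}
\int\zeta\dd\mu=-\sum_{i=1}^nA_i\int u\,\dv(\zeta b_i)\dd\mm\qquad\text{for every }\zeta\in\LIPbs .
\end{equation}
Then \eqref{eq:cone} holds for every annihilator $\cA$ of $\bA$, the singular part being taken with respect to $\mm$. If $\bA(\xi)$ has constant rank for $\xi\neq0$, then
\[
\frac{\mathrm d\mu}{\mathrm d|\mu|}\in\{\bA(\xi)\lambda:\xi\in\RR^n,\ \lambda\in\RR^k\}\qquad|\mu|^s\text{-almost everywhere}.
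\]
\end{thm}

The fields need not commute, be independent, or span the tangent module, and $\bA$ need not be elliptic. For bounded $u$ and arbitrary admissible fields, \eqref{eq:range} reads $a>2/3$. Functions of bounded variation satisfy \eqref{eq:frac} with $a=1$, and Theorem \ref{thm:ABP} follows by taking for $\bA$ the gradient on $\RR^2$ (Corollary \ref{cor:BV}). Even for the gradient, Theorem \ref{thm:main} asks for less than bounded variation: only the derivatives along the chosen fields have to be measures.

For $q=\infty$, condition \eqref{eq:range} reads $a>1/2$. This is the exact threshold.

\begin{thm}\label{thm:sharp}
Theorem \ref{thm:main} fails for $p=q=\infty$ and $a=1/2$, even when $\XX$ is the Euclidean space $\RR^3$, the fields are smooth and compactly supported, $u$ is continuous, and $\bA$ is the symmetric gradient on $\RR^2$.
\end{thm}

The main geometric application concerns the symmetric covariant derivative. Here \eqref{eq:frac} holds automatically. Since the divergence on a weighted space is not the trace of the covariant derivative, we control both, as in the theory of flows \cite{AT}.

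\begin{defn}\label{def:BD}
A vector field $v$ with $|v|\in L^1\cap L^2$ has \emph{bounded deformation} if its distributional divergence is a finite measure and the following holds. There are a finite Borel measure $\sigma\ll\mathrm{Cap}$ and a symmetric $L^0(\sigma)$-bilinear form $e$ on $L^0_\sigma(T\XX)$, with $|e(b,c)|\le|b||c|$, such that
\begin{equation}\label{eq:BD}
2\int\zeta\,e(b,c)\dd\sigma=-\int\big[(v\cdot c)\dv(\zeta b)+(v\cdot b)\dv(\zeta c)+\zeta\,v\cdot(\nabla_bc+\nabla_cb)\big]\dd\mm
\end{equation}
for all $b,c\in\TestV$ and $\zeta\in\LIPbs$. We write $\mathrm Ev=e\,\sigma$.
\end{defn}

Square integrability is needed for the last term to make sense. In $\RR^n$ the definition gives the classical space $\mathrm{BD}\cap L^2$.

\begin{thm}\label{thm:BD}
Let $v$ have bounded deformation on an $\RCD(K,\infty)$ space, with $\mathrm Ev=e\,\sigma$, and assume that $|v|\in L^p$ for some $p>2$. Then there are $\alpha,\beta\in L^0_\sigma(T\XX)$ such that
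\[
e=\alpha\odot\beta\qquad\sigma^s\text{-almost everywhere}.
\]
\end{thm}

To our knowledge, Theorems \ref{thm:main} and \ref{thm:BD} are new also on $\RCD(K,N)$ spaces. Besides \cite{ABP,DPR}, the closest work is that of De Philippis, Gervani, Massaccesi and Vittone \cite{DGMV}. They prove a version of \eqref{eq:cone} on Carnot groups, with a hypoelliptic wave cone, and deduce the Rank-One Theorem on all such groups. Their method uses harmonic analysis on the group. A different metric formulation of the rank-one property is studied by Lahti \cite{Lah}.

We do not know whether \eqref{eq:range} is optimal when $q<\infty$. Nor do we know whether Theorem \ref{thm:BD} holds for $p=2$, or without the condition on the divergence.

\subsection{Outline of the proof}
We reduce the problem to \cite{DPR} by slicing. If the flows of the $b_i$ commuted, their orbits would be copies of $\RR^n$, and we could apply the Euclidean theorem on each orbit. In general there are no such orbits. We show, however, that for times of order $R$ the flows commute \emph{when acting on $u$}, up to an error $R^\kappa$ with $\kappa>1$. The tool is the commutator estimate of Ambrosio and Trevisan \cite[Lemma 5.8]{AT}, whose proof we adapt to exploit \eqref{eq:frac}. Exact commutation of rough flows is a delicate matter even when the bracket vanishes, see \cite{CT,BT}, but we need no regularity of the flow maps.

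Next we attach to almost every $x\in\XX$ a function $U_x$ on a cube of $\RR^n$. To evaluate it at $y$, we start from $x$, follow the flows as prescribed by the binary digits of $y$, and read off $u$. This function jumps across dyadic hyperplanes. The faces at scale $2^{-j}$ have total area of order $2^j$ and carry jumps of order $2^{-j\kappa}$, so the jumps are summable. Paying for non-integrability with small jumps is an idea familiar from Alberti's Lusin-type theorem \cite{Alb91}. Finally, we prove that convex functions of $\mu$ are approximated by averages of the same functions of $\bA U_x$. The error depends on the convex function only through its Lipschitz constant, and this lets us pass to singular parts.

\subsection*{Structure of the paper}
Section \ref{sec:prel} collects facts about the heat flow, flows of vector fields, and convex functions of measures. Section \ref{sec:aux} contains the commutation estimates and Section \ref{sec:slices} the construction of the slices. Theorems \ref{thm:main} and \ref{thm:BD} are proved in Section \ref{sec:final}, and Theorem \ref{thm:sharp} in Appendix \ref{sec:app}.

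\section{Preliminaries}\label{sec:prel}

Throughout, $(\XX,\dist,\mm)$ is an $\RCD(K,\infty)$ space, and $\mm$ has full support and is finite on bounded sets. The norm of $L^s=L^s(\mm)$ is $\|\cdot\|_s$, and $\LIPbs$ is the space of Lipschitz functions with bounded support.

We use the second-order calculus of \cite{Gig}. The class $\Test$ consists of the bounded Lipschitz functions $g\in D(\Delta)$ with $\Delta g\in W^{1,2}\cap L^\infty$. We let $\TestV$ be the span of the fields $f\nabla g$ with $f$ bounded and Lipschitz and $g\in\Test$. If $\sigma$ vanishes on sets of zero capacity, $L^0_\sigma(T\XX)$ is the quotient of the capacitary tangent module of \cite{DGP} by $\sigma$-a.e.\ equality. It is a Hilbert module generated by gradients of test functions, and $|b|\le\|b\|_\infty$ holds $\sigma$-a.e.\ for $b\in\TestV$.

\subsection{The heat flow}
We refer to \cite{AGS,AGMR}. The semigroup $P_t$ is symmetric, Markovian and mass preserving, and it maps bounded functions to Lipschitz ones. By duality it maps finite measures to $L^1$. If $\psi$ is bounded and Lipschitz, then $\Lip(P_t\psi)\le e^{-Kt}\Lip(\psi)$ and $P_t\psi\to\psi$ pointwise as $t\to0$. For $0<t\le2$ and $\phi\in L^2\cap L^s$,
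\begin{equation}\label{eq:heat}
\|\Delta P_t\phi\|_s\le\frac Ct\|\phi\|_s\quad(1<s<\infty),\qquad
\|\nabla P_t\phi\|_s\le\frac C{\sqrt t}\|\phi\|_s\quad(1<s\le\infty).
\end{equation}
The first bound is Stein's analyticity theorem \cite{Ste}. For $s\ge2$ the second follows from $t|\nabla P_t\phi|^2\le CP_t(\phi^2)$. For $s<2$ it follows from the first by a standard argument. Indeed, let $\phi\ge0$ and $w=P_t\phi$. Testing $\Delta w$ against $(w+\varepsilon)^{s-1}-\varepsilon^{s-1}$, letting $\varepsilon\to0$, and using H\"older's inequality, we get
\[
\|\nabla w\|_s^2\le\|w\|_s^{2-s}\int_{\{w>0\}}w^{s-2}|\nabla w|^2\dd\mm\le\frac{\|w\|_s\|\Delta w\|_s}{s-1}.
\]

\subsection{Admissible vector fields and their flows}
Let $W^{-1,2}$ be the dual of $W^{1,2}$. An admissible field acts as an operator $b:W^{1,2}\to L^2$ by $b\phi=b\cdot\nabla\phi$. This extends to $b:L^2\to W^{-1,2}$ by $\langle b\phi,\zeta\rangle=-\int\phi\dv(\zeta b)\dd\mm$. We call an operator \emph{smoothing} if it is bounded from $W^{-1,2}$ to $W^{1,2}$. For example, $P_t$ is smoothing. Square brackets denote commutators of operators.

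Let $b,c$ be admissible. Let $f\in P_\tau(L^2)$ and $g\in P_{\tau'}(L^2\cap L^\infty)$, with $\tau,\tau'>0$. Then
\begin{align}
-\int(bf\,\Delta g+bg\,\Delta f)\dd\mm&=\int\big[2\nabla^{\rm sym}b(\nabla f,\nabla g)-\dv b\;\nabla f\cdot\nabla g\big]\dd\mm,\label{eq:sym}\\
\langle[b,c]f,g\rangle&=\int g\,(\nabla_bc-\nabla_cb)\cdot\nabla f\dd\mm .\label{eq:lie}
\end{align}
For $f\in P_\tau(L^2\cap L^\infty)$ these follow from the Leibniz rule for the covariant derivative and the symmetry of the Hessian \cite[Section 3.4]{Gig}. The general case follows by density.

By \cite[Sections 5, 8 and 9]{AT}, an admissible field has a regular Lagrangian flow $\Phi_s$, $s\ge0$, with $(\Phi_s)_*\mm\le e^{Cs}\mm$. Moreover, weakly continuous solutions of $\partial_s\rho+\dv(\rho b)=0$ that are bounded in $L^1\cap L^\infty$ are determined by their initial value. Put $T_s\phi=\phi\circ\Phi_s$. These operators are strongly continuous on $L^2$, and
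\begin{equation}\label{eq:gen}
\partial_sT_s\phi=T_sb\phi\ \text{ in }L^2\quad(\phi\in W^{1,2}),\qquad
\partial_sT_s\phi=bT_s\phi\ \text{ in }W^{-1,2}\quad(\phi\in L^2).
\end{equation}
The first identity is the defining property of the flow. For the second, take $\zeta\in\LIPbs$. By the first identity, $T_s^*\zeta-\zeta+\int_0^sT_\tau^*\dv(\zeta b)\dd\tau$ solves the continuity equation with zero initial value. Hence it vanishes, and we conclude by the density of $\LIPbs$ in $W^{1,2}$.

We record two consequences of \eqref{eq:gen}. If $B$ is smoothing, then $[b,B]$ is bounded on $L^2$, and differentiating $T_\tau BT_{s-\tau}$ gives
\begin{equation}\label{eq:duh}
[T_s,B]=\int_0^sT_\tau[b,B]T_{s-\tau}\dd\tau\qquad\text{on }L^2 .
\end{equation}
If $\psi\in W^{1,2}$ is bounded and Lipschitz, $w\in L^1$ and $s\le1$, then
\begin{equation}\label{eq:move}
\Big|\int\psi\,(T_sw-w)\dd\mm\Big|\le Cs\big(\|\psi\|_\infty+\Lip(\psi)\big)\|w\|_1 .
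\end{equation}

\subsection{Convex functions of measures}
Let $\mathcal G$ be the class of convex Lipschitz functions $G:\RR^\ell\to[0,\infty)$ with $G(0)=0$. Put $G^\infty(w)=\lim_{\lambda\to\infty}G(\lambda w)/\lambda$. For a finite $\RR^\ell$-valued measure $\mu=w\mm+\mu^s$, set
\[
G(\mu):=G(w)\,\mm+G^\infty\Big(\frac{\mathrm d\mu}{\mathrm d|\mu|}\Big)|\mu|^s .
\]
Then $G(\mu+\mu')\le G(\mu)+\Lip(G)|\mu'|$. Write $G$ as a countable supremum of affine functions $w\mapsto\alpha_i\cdot w-\beta_i$, where necessarily $\beta_i\ge0$. For $0\le\psi\in\LIPbs$ one has the usual duality formula
\[
\int\psi\dd G(\mu)=\sup\sum_i\Big(\alpha_i\cdot\int\psi\zeta_i\dd\mu-\beta_i\int\psi\zeta_i\dd\mm\Big),
\]
where $(\zeta_i)$ ranges over finite families of nonnegative Lipschitz functions with sum at most one. So the left-hand side is lower semicontinuous under convergence in duality with $\LIPbs$. Applying $P_t$ to $\alpha_i\cdot\mu-\beta_i\mm\le G(\mu)$ gives Jensen's inequality
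\begin{equation}\label{eq:jensen}
G(P_t\mu)\le P_t\big(G(\mu)\big).
\end{equation}
We use the same notation on open sets $Q\subseteq\RR^n$, relative to $\mathcal L^n$. There $G(\cdot)(Q)$ is lower semicontinuous under convergence of distributions.

\section{Main results}

In Sections \ref{sec:aux} and \ref{sec:slices} we work under the hypotheses of Theorem \ref{thm:main}. Since \eqref{eq:range} is strict and $u,|\nabla b_i|\in L^2$, we may assume that $p,q<\infty$. Set
\[
r=q',\qquad\vartheta=1-\frac{p'}q,\qquad\gamma=\frac{1+a-a\vartheta}2,\qquad\kappa=\frac a\gamma .
\]
Condition \eqref{eq:range} says that $a(1+\vartheta)>1$. Hence $0<\vartheta<1$, $1<r<p$ and $1<\kappa\le2$. With a time $R\in(0,1]$ we associate the length $\delta=R^{1/\gamma}$, so that
\begin{equation}\label{eq:scales}
\delta^a=R^\kappa,\qquad R\,\delta^{a\vartheta-1}=R^{\kappa-1},\qquad\delta\le R\le\delta^{a(1-\vartheta)} .
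\end{equation}
Constants $C$ may depend on the data of Theorem \ref{thm:main}, but not on $R$ or on time parameters.

\subsection{Auxiliary results}\label{sec:aux}
We measure errors $w\in L^2$ by
\[
\|w\|_*:=\sup\Big\{\int w\zeta\dd\mm:\ \zeta\in L^2,\ \|\zeta\|_q\le1,\ \|\zeta\|_\infty\le1\Big\}\le\|w\|_1 .
\]
Let $b,c$ be any two of the fields $b_i$, and let $T_s$ be associated with $b$. Estimating the adjoint operators on $L^q$ and $L^\infty$, we find for $s,t\le1$ that
\begin{equation}\label{eq:star}
\|T_sw\|_*\le e^{Cs}\|w\|_*,\qquad\|P_tw\|_*\le\|w\|_*,\qquad\|P_tcw\|_*\le Ct^{-1/2}\|w\|_* .
\end{equation}
For $\phi\in L^r\cap L^2$ define the seminorm
\[
N_t(\phi):=\|P_t\phi-\phi\|_r+\sup_{0<\tau\le t}\big(\sqrt\tau\,\|\nabla P_\tau\phi\|_r+\tau\|\Delta P_\tau\phi\|_r\big).
\]
By \eqref{eq:heat},
\begin{equation}\label{eq:N}
N_t(\phi)\le C\|\phi\|_r,\qquad N_t(P_{t'}\phi)\le C\sqrt{t/t'}\,\|\phi\|_r\qquad(0<t\le t'\le1).
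\end{equation}

\begin{lem}\label{lem:comm}
For $\phi\in L^r\cap L^2$ and $0<t\le1$,
\[
\|[b,P_t]\phi\|_*\le CN_t(\phi),\qquad\|[b,P_tcP_t]\phi\|_*\le Ct^{-1/2}N_t(\phi).
\]
\end{lem}

\begin{proof}
We interpolate as in \cite{AT}. Take $\zeta$ as in the definition of $\|\cdot\|_*$. Put $\phi_\tau=P_\tau\phi$, $\zeta_\tau=P_{t-\tau}\zeta$ and $I(\tau)=\langle b\phi_\tau,\zeta_\tau\rangle$. Then $I$ is continuous on $[0,t]$ and $I(t)-I(0)=\int\zeta\,[b,P_t]\phi\dd\mm$. For $0<\tau<t$, \eqref{eq:sym} gives
\[
I'(\tau)=\int\big[2\nabla^{\rm sym}b(\nabla\phi_\tau,\nabla\zeta_\tau)-\dv b\;\nabla\phi_\tau\cdot\nabla\zeta_\tau\big]\dd\mm-\int\dv b\;\zeta_\tau\,\Delta\phi_\tau\dd\mm .
\]
Since $|\nabla b|,\dv b\in L^q$, the modulus of the first integral is at most
\[
C\|\nabla\phi_\tau\|_r\|\nabla\zeta_\tau\|_\infty\le CN_t(\phi)\,\tau^{-1/2}(t-\tau)^{-1/2},
\]
whose integral over $(0,t)$ is $CN_t(\phi)$. In the second integral write $\zeta_\tau=\zeta_0+(\zeta_\tau-\zeta_0)$. By \eqref{eq:heat}, $\|\zeta_\tau-\zeta_0\|_q\le\min\{2,C\tau/(t-\tau)\}\le C\tau/t$. Its contribution to $|I(t)-I(0)|$ is therefore at most
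\[
\|\dv b\|_\infty\Big(\|P_t\phi-\phi\|_r+C\int_0^t\frac\tau t\,\|\Delta\phi_\tau\|_r\dd\tau\Big)\le CN_t(\phi).
\]
This proves the first estimate. For the second, write
\[
[b,P_tcP_t]=[b,P_t]\,cP_t+P_t[b,c]P_t+P_tc\,[b,P_t]
\]
and apply this to $\phi$. The first term is bounded by $C\|\nabla P_t\phi\|_r\le Ct^{-1/2}N_t(\phi)$, by the first estimate and \eqref{eq:N}. The second has the same bound by \eqref{eq:lie}. For the third, use \eqref{eq:star} and the first estimate.
\end{proof}

Now fix $R\in(0,1]$ and write $P=P_{\delta^2}$. Define
\[
E(\phi):=\sup_{\delta^2\le t\le1}t^{-a/2}\|P_t\phi-\phi\|_*,\qquad
\mathcal C_R(M):=\{\phi:\|\phi\|_1+\|\phi\|_p+E(\phi)\le M\}.
\]
By \eqref{eq:frac}, the components of $u$ lie in $\mathcal C_R(M)$ for some $M$ independent of $R$. This class is invariant under $P$. The next lemma says that flowing for time $R$ preserves it up to a change of constant.

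\begin{lem}\label{lem:class}
For every $M$ there is $M'$, independent of $R$, such that every $\phi\in\mathcal C_R(M)$ satisfies
\[
N_{\delta^2}(\phi)\le M'\delta^{a\vartheta},\qquad T_s\phi\in\mathcal C_R(M')\quad\text{for }0\le s\le R .
\]
\end{lem}

\begin{proof}
Let $w\in L^1\cap L^p$. Splitting a function in the unit ball of $L^q$ at height $L\ge1$, we obtain by duality
\[
\|w\|_r\le L\|w\|_*+L^{1-q/p'}\|w\|_p .
\]
If $0<\|w\|_*\le1$, the choice $L=\|w\|_*^{\vartheta-1}$ gives $\|w\|_r\le C\|w\|_*^\vartheta$, with $C$ depending on a bound for $\|w\|_1+\|w\|_p$. In the other cases this inequality is trivial.

Let $\delta^2\le t\le1$ and $t_j=2^jt$, and choose $J$ with $t_J\in(1/2,1]$. We have
\[
\phi=(\phi-P_t\phi)+\sum_{j=0}^{J-1}P_{t_j}(\phi-P_{t_j}\phi)+P_{t_J}\phi .
\]
Since $a\vartheta<1$, \eqref{eq:N} yields
\begin{equation}\label{eq:NE}
N_t(\phi)\le CE(\phi)^\vartheta\sum_{j\ge0}2^{-j/2}t_j^{a\vartheta/2}+C\sqrt t\le C\big(1+E(\phi)\big)^\vartheta t^{a\vartheta/2}.
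\end{equation}
Here $C$ depends on $\phi$ only through a bound for $\|\phi\|_1+\|\phi\|_p$. This proves the first assertion.

The $L^1$ and $L^p$ norms of $T_s\phi$ are at most $CM$. In particular $\bar E:=\sup_{s\le R}E(T_s\phi)$ is finite. By \eqref{eq:duh}, Lemma \ref{lem:comm} and \eqref{eq:NE}, for $\delta^2\le t\le1$,
\[
\|P_tT_s\phi-T_s\phi\|_*\le\|T_s(P_t\phi-\phi)\|_*+\|[T_s,P_t]\phi\|_*\le Ct^{a/2}+CR(1+\bar E)^\vartheta t^{a\vartheta/2}.
\]
By \eqref{eq:scales}, $R\le t^{a(1-\vartheta)/2}$. Thus $\bar E\le C+C(1+\bar E)^\vartheta$, which bounds $\bar E$ because $\vartheta<1$.
\end{proof}

Let $T^i_s$ be associated with $b_i$, and put $S^i_s=PT^i_sP$. For $y\in[0,R]^n$ define
\[
T_y:=T^1_{y_1}\cdots T^n_{y_n},\qquad S^R_y:=S^1_{y_1}\cdots S^n_{y_n}.
\]
The operators $S^R_y$ are smoothing. The operators $T_y$ do not depend on $R$.

\begin{prop}\label{prop:group}
The map $y\mapsto S^R_yu$ is of class $C^1$ from $[0,R]^n$ to $(L^2)^k$. If $y,z,y+z\in[0,R]^n$, then
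\begin{align}
\|S^R_yu-T_yu\|_*&\le CR^\kappa,\label{eq:a}\\
\|\partial_{y_i}S^R_yu-S^R_yb_iu\|_*&\le CR^{\kappa-1},\label{eq:b}\\
\|T_zT_yu-T_{z+y}u\|_*&\le CR^\kappa.\label{eq:c}
\end{align}
\end{prop}

\begin{proof}
We write $O(\cdot)$ for bounds in $\|\cdot\|_*$ and omit the superscript $R$. Let $\phi\in\mathcal C_R(M)$. By Lemma \ref{lem:class}, applying a bounded number of the operators $P$ and $T^i_s$, $s\le R$, to $\phi$ only changes $M$, in a way independent of $R$. We use this throughout.

\textbf{Step 1: One factor.} Let $T=T_s$ with $s\le R$. Then
\begin{equation}\label{eq:one1}
PTP\phi-T\phi=PT(P\phi-\phi)+(PT\phi-T\phi)=O(\delta^a)=O(R^\kappa).
\end{equation}
By \eqref{eq:gen} and the two lemmas,
\begin{equation}\label{eq:one2}
\partial_s(PT_sP\phi)-PT_sPb\phi=PT_s[b,P]\phi=O(\delta^{a\vartheta})=O(R^{\kappa-1}).
\end{equation}
Next, expanding the commutators verifies the identity
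\[
[c,PTP]=[c,P]TP+PT[c,P]+Pc\,[T,P]+[T,P]\,cP-[T,PcP].
\]
Apply it to $\phi$. The first two terms are $O(\delta^{a\vartheta})$. For the others we combine \eqref{eq:duh} with Lemma \ref{lem:comm}. We have $[T,P]\phi=O(R\delta^{a\vartheta})$, so the third term is $O(R\delta^{a\vartheta-1})$ by \eqref{eq:star}. By \eqref{eq:N}, the fourth is $O(R\|cP\phi\|_r)=O(R\delta^{a\vartheta-1})$. The fifth is $O(R\delta^{a\vartheta-1})$ by the second estimate of Lemma \ref{lem:comm}. In view of \eqref{eq:scales},
\begin{equation}\label{eq:one3}
[c,PTP]\phi=O(R^{\kappa-1}).
\end{equation}

\textbf{Step 2: Products.} Each $S^i_s$ is strongly $C^1$ in $s$ on $L^2$, which gives the stated regularity. Replacing one factor at a time by means of \eqref{eq:one1} proves \eqref{eq:a}. To prove \eqref{eq:b}, differentiate the $i$-th factor using \eqref{eq:one2}, and move $b_i$ to the right using \eqref{eq:one3}. These arguments apply to any $\phi\in\mathcal C_R(M)$ in place of $u$, and they also give $[b_i,S_y]\phi=O(R^{\kappa-1})$. Therefore, for $0\le\tau\le1$,
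\[
\frac{\mathrm d}{\mathrm d\tau}S_{z+\tau y}S_{(1-\tau)y}u=\sum_iy_i\,S_{z+\tau y}[b_i,S_{(1-\tau)y}]u+O(R^\kappa)=O(R^\kappa).
\]
Hence $S_zS_yu-S_{z+y}S_0u=O(R^\kappa)$. Replacing each $S$ by $T$, as in \eqref{eq:a}, proves \eqref{eq:c}.
\end{proof}

\subsection{Euclidean slices}\label{sec:slices}
The operators $S^R_y$ also map finite measures to $L^1$, with uniformly bounded norms. By cutting off, \eqref{eq:mu} extends to bounded Lipschitz functions in $W^{1,2}$, and so to $P\zeta$ with $\zeta\in L^2\cap L^\infty$. Together with \eqref{eq:jensen}, this shows that
\begin{equation}\label{eq:Smu}
\sum_iA_iS^R_yb_iu=S^R_y\mu,\qquad G(S^R_y\mu)\le S^R_y\big(G(\mu)\big)\quad(G\in\mathcal G).
\end{equation}
Let $\nu$ be a finite measure and $\psi\in\LIPbs$. Removing the flows one at a time from the left by \eqref{eq:move}, we see that $\int\psi\,S^R_y\nu\dd\mm$ differs from $\int P_{2n\delta^2}\psi\dd\nu$ by at most $C_{\psi,\nu}R$. Consequently
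\begin{equation}\label{eq:weak}
\lim_{R\to0}\ \sup_{y\in[0,R]^n}\Big|\int\psi\,S^R_y\nu\dd\mm-\int\psi\dd\nu\Big|=0 .
\end{equation}

\begin{thm}\label{thm:slices}
Let $R\in(0,1]$ and $Q_0=(0,R)^n$. There is a measurable family of functions $U_x\in L^1(Q_0)^k$, $x\in\XX$, such that $\bA U_x$ is a finite measure on $Q_0$ for $\mm$-a.e.\ $x$, and
\begin{equation}\label{eq:slices}
\Big|R^{-n}\int\psi(x)\,G(\bA U_x)(Q_0)\dd\mm(x)-\int\psi\dd G(\mu)\Big|\le C_\psi\Lip(G)\,R^{\kappa-1}
\end{equation}
for every $G\in\mathcal G$ and $0\le\psi\in\LIPbs$. The constant $C_\psi$ is independent of $R$ and $G$.
\end{thm}

\begin{proof}
We may assume $\Lip(G)\le1$, and we let constants depend on $\psi$. Note that $\int\psi|w|\dd\mm\le C\|w\|_*$.

\textbf{Step 1: Construction.} Let $R_j=2^{-j}R$, and let $\mathcal D_j$ be the family of open dyadic subcubes $Q=z_Q+(0,R_j)^n$ of $Q_0$. Define $T_{Q_0}=\mathrm{Id}$, and
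\[
T_{Q'}:=T_Q\,T_{z_{Q'}-z_Q}\qquad\text{if $Q'$ is a child of $Q$}.
\]
Each $T_Q$ is a product of flow operators with total time at most $nR$. So the $T_Q$ are uniformly bounded for $\|\cdot\|_1$ and $\|\cdot\|_*$, and $G(T_Qw)=T_QG(w)$. By \eqref{eq:move},
\begin{equation}\label{eq:TQ}
\Big|\int\psi\,(T_Qw-w)\dd\mm\Big|\le CR\|w\|_1 .
\end{equation}
For $Q\in\mathcal D_j$ and $y\in\overline Q$ put
\[
V_Q(y):=T_Q\,S^{R_j}_{y-z_Q}u .
\]
Let $Q'$ be a child of $Q$. By \eqref{eq:a} at the scales $R_j$ and $R_{j+1}$, and by \eqref{eq:c},
\begin{equation}\label{eq:child}
\|V_{Q'}(y)-V_Q(y)\|_*\le C\|T_{z_{Q'}-z_Q}T_{y-z_{Q'}}u-T_{y-z_Q}u\|_*+CR_j^\kappa\le CR_j^\kappa\qquad(y\in\overline{Q'}).
\end{equation}
Choose jointly measurable representatives and set $U^j_x(y)=V_Q(y)(x)$ for $y\in Q\in\mathcal D_j$. By \eqref{eq:child}, for $\mm$-a.e.\ $x$ the functions $U^j_x$ converge in $L^1(Q_0)$ to a limit $U_x$, and
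\begin{equation}\label{eq:rate}
\int\psi(x)\,\|U_x-U^j_x\|_{L^1(Q_0)}\dd\mm(x)\le CR^nR_j^\kappa .
\end{equation}

\textbf{Step 2: The jumps are summable.} The map $V_Q$ is $C^1$ from $\overline Q$ to $(L^2)^k$. By Fubini's theorem, for a.e.\ $x$ the function $U^j_x$ is of class $W^{1,2}$ in each $Q\in\mathcal D_j$, with derivatives and traces given by those of $V_Q$. Hence $U^j_x\in\BV(Q_0)^k$.

Consider a face shared by two cubes of $\mathcal D_j$, and let $\hat Q\in\mathcal D_i$, $i<j$, be their smallest common ancestor. At each point $y$ of the face, \eqref{eq:child} shows that both traces are within $CR_i^\kappa$ of $V_{\hat Q}(y)$ in the norm $\|\cdot\|_*$. The faces corresponding to a given $i$ have total area $nR^n/R_i$. Inside the cubes we use \eqref{eq:b} and \eqref{eq:Smu}. Altogether,
\[
\bA U^j_x=w^j_x\,\mathcal L^n+J^j_x,\qquad w^j_x(y):=\big(T_QS^{R_j}_{y-z_Q}\mu\big)(x)\quad\text{for }y\in Q\in\mathcal D_j,
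\]
where the measures $J^j_x$ satisfy
\begin{align}
\sum_{Q\in\mathcal D_j}\int\psi(x)\,|J^j_x|(Q)\dd\mm&\le CR^nR_j^{\kappa-1},\label{eq:Jin}\\
\int\psi(x)\,|J^j_x|(Q_0)\dd\mm&\le CR^n\sum_{i\le j}R_i^{\kappa-1}\le CR^nR^{\kappa-1}.\label{eq:Jall}
\end{align}
The last inequality uses $\kappa>1$.

\textbf{Step 3: Upper bound.} By \eqref{eq:Smu}, \eqref{eq:TQ} and \eqref{eq:weak},
\[
\limsup_{j\to\infty}\ \sup_y\int\psi(x)\,G(w^j_x(y))\dd\mm(x)\le\int\psi\dd G(\mu)+CR .
\]
Since $R\le R^{\kappa-1}$, \eqref{eq:Jall} gives
\[
\limsup_{j\to\infty}R^{-n}\int\psi(x)\,G(\bA U^j_x)(Q_0)\dd\mm\le\int\psi\dd G(\mu)+CR^{\kappa-1}.
\]
We now use Fatou's lemma and lower semicontinuity on $Q_0$. With $G=|\cdot|$ they show that $\bA U_x$ is a finite measure for a.e.\ $x$. With general $G$ they give one half of \eqref{eq:slices}. The integrand there is measurable, by the duality formula with a countable family of test functions.

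\textbf{Step 4: Lower bound.} Fix $\rho\in C_c^\infty((0,1)^n)$ with $0\le\rho\le1$, and let $\bar\rho=\int\rho$. For $Q\in\mathcal D_j$ set
\[
h_Q(x):=R_j^{-n}\int\rho\Big(\frac{y-z_Q}{R_j}\Big)\dd(\bA U_x)(y),\qquad
\mu_j:=\int\rho(y)\,S^{R_j}_{R_jy}\mu\dd y\in(L^1)^\ell .
\]
The affine minorants of $G$ are nonpositive at the origin, so $R_j^nG(h_Q(x))\le G(\bA U_x)(Q)$. Replacing $\bA U_x$ by $w^j_x\mathcal L^n$ in the definition of $h_Q$ produces $T_Q\mu_j$. Integrating by parts and using \eqref{eq:rate} and \eqref{eq:Jin}, we therefore obtain
\[
\sum_{Q\in\mathcal D_j}R_j^n\int\psi\,|h_Q-T_Q\mu_j|\dd\mm\le C_\rho R^nR_j^{\kappa-1}.
\]
Since $\|G(\mu_j)\|_1\le C$ independently of $\rho$, it follows from \eqref{eq:TQ} that
\[
R^{-n}\int\psi(x)\,G(\bA U_x)(Q_0)\dd\mm\ge\int\psi\,G(\mu_j)\dd\mm-CR-C_\rho R_j^{\kappa-1}.
\]
By \eqref{eq:weak}, $\mu_j\mm\to\bar\rho\mu$ in duality with $\LIPbs$. Let $j\to\infty$, using lower semicontinuity on $\XX$, and then let $\bar\rho\to1$. This proves the other half of \eqref{eq:slices}.
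\end{proof}

\subsection{The wave cone theorem and its consequences}\label{sec:final}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H\in\mathcal G$ be positively $1$-homogeneous. Apply \eqref{eq:slices} to $G=(H-\lambda)^+$, for which $\Lip(G)\le\Lip(H)$ and $G^\infty=H$. As $\lambda\to\infty$, dominated convergence gives
\begin{equation}\label{eq:sing}
\Big|R^{-n}\int\psi(x)\,H\big((\bA U_x)^s\big)(Q_0)\dd\mm-\int\psi\dd H(\mu^s)\Big|\le C_\psi\Lip(H)R^{\kappa-1}.
\end{equation}
Choose a smooth function $h\ge0$ on the unit sphere of $\RR^\ell$ that vanishes exactly at the points of $\Lambda_\cA$, and extend it $1$-homogeneously. For large $L$, the function $h+L|\cdot|$ is convex. Since $\cA(\bA U_x)=0$, \cite[Theorem 1.1]{DPR} shows that the first integral in \eqref{eq:sing} is the same for $H=h+L|\cdot|$ and for $H=L|\cdot|$. Subtracting,
\[
\int\psi\,h\Big(\frac{\mathrm d\mu}{\mathrm d|\mu|}\Big)\dd|\mu|^s\le C_{\psi,h}R^{\kappa-1}.
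\]
Letting $R\to0$ proves \eqref{eq:cone}, since $\psi$ is arbitrary.

Suppose that $\bA(\xi)$ has constant rank $d\ge1$. Let $\cA(\xi)w$ be the list of the minors of order $d+1$ of the matrix $(\bA(\xi)\,|\,w)$ that involve the last column. This is an annihilator with $\ker\cA(\xi)=\operatorname{im}\bA(\xi)$ for $\xi\ne0$, and the last assertion follows.
\end{proof}

In the applications we check \eqref{eq:frac} by duality.

\begin{lem}\label{lem:dual}
Let $f\in L^2$ satisfy $|\int f\Delta g\dd\mm|\le L\|\nabla g\|_\infty$ for all $g\in\Test$. Then $\|P_tf-f\|_1\le CL\sqrt t$ for $t\le1$.
\end{lem}

\begin{proof}
The heat flow preserves $\Test$. For $g\in\Test$, \eqref{eq:heat} gives
\[
\Big|\int(P_tf-f)g\dd\mm\Big|\le\int_0^t\Big|\int f\Delta P_\tau g\dd\mm\Big|\dd\tau\le CL\sqrt t\,\|g\|_\infty .
\]
By mollifying the heat flow in time, every function in $L^2\cap L^\infty$ is an $L^2$ limit of test functions with no larger supremum norm. The claim follows.
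\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BD}]
\textbf{Step 1: Fractional regularity.} Let $b\in\TestV$ and $g\in\Test$. Use \eqref{eq:BD} with $c=\nabla g$ and with $1$-Lipschitz cut-offs $\zeta$ increasing to $1$. By the symmetry of the Hessian, $v\cdot\nabla_b\nabla g=v\cdot\nabla(bg)-\nabla_vb\cdot\nabla g$. Hence
\begin{align*}
\int(v\cdot b)\Delta g\dd\mm={}&-2\int e(b,\nabla g)\dd\sigma-\int v\cdot\nabla(bg)\dd\mm\\
&+\int\big[\nabla_vb\cdot\nabla g-v\cdot\nabla_{\nabla g}b-(v\cdot\nabla g)\dv b\big]\dd\mm .
\end{align*}
The function $bg=b\cdot\nabla g$ lies in $W^{1,2}\cap L^\infty$, so it is a $W^{1,2}$ limit of functions in $\LIPbs$ with the same bound. The second integral on the right is thus at most $|\dv v|(\XX)\|b\|_\infty\|\nabla g\|_\infty$ in modulus. The other two are also bounded by $C\|\nabla g\|_\infty$. By Lemma \ref{lem:dual}, $v\cdot b$ satisfies \eqref{eq:frac} with $a=1$.

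\textbf{Step 2: The form $e$ is definite on no plane.} Take $b_1,b_2\in\TestV$ and $u=(v\cdot b_1,v\cdot b_2)$, and let $\bA$ be the symmetric gradient on $\RR^2$. By \eqref{eq:BD}, identity \eqref{eq:mu} holds with
\[
\mu_{ij}=e(b_i,b_j)\,\sigma+\tfrac12\,v\cdot(\nabla_{b_i}b_j+\nabla_{b_j}b_i)\,\mm .
\]
Condition \eqref{eq:range} holds with $a=1$ and $q=2$, because $p>2$. The Saint-Venant operator
\begin{equation}\label{eq:SV}
\cA(\xi)w=\xi_2^2w_{11}-2\xi_1\xi_2w_{12}+\xi_1^2w_{22}
\end{equation}
is an annihilator, and its wave cone consists of the symmetric matrices with $\det w\le0$. Theorem \ref{thm:main} gives
\begin{equation}\label{eq:indef}
e(b_1,b_1)\,e(b_2,b_2)\le e(b_1,b_2)^2\qquad\sigma^s\text{-a.e.}
\end{equation}
By locality and density, this holds for all $b_1,b_2\in L^0_{\sigma^s}(T\XX)$.

\textbf{Step 3: Conclusion.} We work $\sigma^s$-a.e. Let $Z$ be the essential union of the sets $\{e(c,c)>0\}$ over all $c\in L^0_{\sigma^s}(T\XX)$. By gluing and rescaling we find $b$ with $e(b,b)=1$ on $Z$ and $b=0$ outside $Z$. The Riesz theorem gives $\omega$ with $\omega\cdot c=e(b,c)$ for every $c$. Put $\Pi c=c-(\omega\cdot c)b$. Then
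\[
e':=\omega\otimes\omega-e=-e(\Pi\,\cdot,\Pi\,\cdot).
\]
The first expression shows that $e'\ge0$: on $Z$ by \eqref{eq:indef}, and outside $Z$ by the definition of $Z$. The second shows that $e'$ satisfies \eqref{eq:indef}. Repeating the construction for $e'$, we get
\[
0\le\omega'\otimes\omega'-e'=-e'(\Pi'\,\cdot,\Pi'\,\cdot)\le0 .
\]
Thus $e=\omega\otimes\omega-\omega'\otimes\omega'=(\omega+\omega')\odot(\omega-\omega')$.
\end{proof}

Finally, we check that Theorem \ref{thm:main} contains Theorem \ref{thm:ABP}.

\begin{cor}\label{cor:BV}
If $F\in\BV(\XX)^k$, then $\nu_F$ has rank one $|\DD F|^s$-almost everywhere.
\end{cor}

\begin{proof}
Write $\nu_j=(\nu_F)_j$, take $b_1,b_2\in\TestV$, and let $\bA$ be the gradient on $\RR^2$. By \eqref{eq:GG}, identity \eqref{eq:mu} holds for $u=F$ with $\mu_{ji}=(b_i\cdot\nu_j)|\DD F|$. If $F$ is bounded, \eqref{eq:GG} and Lemma \ref{lem:dual} give \eqref{eq:frac} with $a=1$. By Theorem \ref{thm:main} with $p=\infty$ and $q=2$, the density of $\mu^s$ then has rank at most one. For general $F$, the measures associated with the componentwise truncations converge to $\mu$ in total variation, by the coarea formula, and the same conclusion follows. Thus
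\[
(b_1\cdot\nu_i)(b_2\cdot\nu_j)=(b_1\cdot\nu_j)(b_2\cdot\nu_i)\qquad|\DD F|^s\text{-a.e.}
\]
By locality and density we may take $b_1=\nu_i$ and $b_2=\nu_j$. This gives $|\nu_i|^2|\nu_j|^2=(\nu_i\cdot\nu_j)^2$, so $\nu_i$ and $\nu_j$ are parallel.
\end{proof}

\appendix
\section{Sharpness of the exponent one half}\label{sec:app}

The example combines a classical theta function on the Heisenberg group with a Riesz product. Riesz products are used for a different question about bounded deformation in \cite{LN}. The exponent $1/2$ also appears in the Frobenius-type theorem of \cite{AMM}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
On $\RR^3$ let $X_1=\partial_x$ and $X_2=\partial_y+x\partial_z$. For maps $w$ with values in $\RR^2\cong\mathbb C$ put $(\mathcal Ew)_{ij}=\frac12(X_iw_j+X_jw_i)$. Consider
\[
\theta(x,y,z)=\varepsilon\sum_{m\in\mathbb Z}e^{-(x-m)^2/2}e^{\mathrm i(my-z)} .
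\]
The field $X_1$ multiplies the $m$-th term by $m-x$, and $X_2$ multiplies it by $\mathrm i(m-x)$. So $X_2\theta=\mathrm iX_1\theta$, which means that
\[
\mathcal E\theta=h\,\mathrm{Id},\qquad h=\operatorname{Re}X_1\theta,\qquad X_1\theta=g(x,y)e^{-\mathrm iz}.
\]
The function $\theta$ and all its iterated derivatives along $X_1,X_2,\partial_z$ are bounded. Moreover $|g|$ is doubly periodic and not identically zero. Fix $\varepsilon>0$ so that $|g|\le1/2$.

For $j\ge0$ let $L_j=2^{j^2}$ and $D_j(x,y,z)=(L_jx,L_jy,L_j^2z)$, so that $X_i(\phi\circ D_j)=L_j(X_i\phi)\circ D_j$. Define $\lambda_0=1$ and, for $j\geq1$,
\[
\lambda_j=\prod_{i=1}^j(1+h\circ D_i),\qquad w_j=L_j^{-1}\lambda_{j-1}\,\theta\circ D_j,\qquad w=\sum_{j\ge1}w_j .
\]
The series converges uniformly, because $0<\lambda_j\le(3/2)^j$. Each factor of $\lambda_j$ is at least $1/2$, so $|X_i\lambda_j|\le CL_j\lambda_j$. Therefore
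\begin{equation}\label{eq:ex}
\big|\mathcal Ew_j-(\lambda_j-\lambda_{j-1})\mathrm{Id}\big|\le C\lambda_{j-1}L_{j-1}/L_j\le C(3/8)^j .
\end{equation}

For fixed $(x,y)$, the $\lambda_j$ are the partial products of a Riesz product in $z$, with frequencies $L_j^2$ and amplitudes $|g(L_jx,L_jy)|$. They have mean one over a period and converge weakly to a measure. By Zygmund's theorem this measure is singular unless the amplitudes are square summable, see \cite[Chapter 7]{GM}. As functions of $(x,y)$, the amplitudes converge weakly$^*$ to a positive constant, so they cannot tend to zero on a set of positive area. Hence $\lambda_j\mathcal L^3$ converges locally weakly to a nonzero measure $\lambda\perp\mathcal L^3$. By \eqref{eq:ex}, $\mathcal Ew-\lambda\,\mathrm{Id}$ is a bounded function.

Take $\eta,\chi\in C_c^\infty(\RR^3)$ with $\eta\ge0$, $\int\eta\dd\lambda>0$, and $\chi=1$ near the support of $\eta$. Put $b_i=\eta X_i$ and $u=\chi w$. Then \eqref{eq:mu} holds for the symmetric gradient, with $\mu^s=\eta\lambda\,\mathrm{Id}\neq0$. The identity matrix is not in the wave cone of \eqref{eq:SV}.

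It remains to check \eqref{eq:frac}. Since $\partial_y=X_2-x\partial_z$, on bounded sets we have $|w_j|\le C\lambda_{j-1}/L_j$ and $|\nabla w_j|\le CL_j\lambda_{j-1}$. Thus $\|\chi w_j\|_1\le C/L_j$ and $\|\nabla(\chi w_j)\|_1\le CL_j$, and
\[
\|P_tu-u\|_1\le C\sum_{j\ge1}\min\{L_j^{-1},\sqrt t\,L_j\}\le Ct^{1/4}.
\]
This is \eqref{eq:frac} with $a=1/2$.
\end{proof}

\end{document}
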